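\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[noadjust]{cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newtheorem{remark}{Remark}
\newcommand{\E}{\mathsf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cG}{\mathcal{G}}

\begin{document}

\title{The Price of Privacy in Wireless Federated Learning:\\
Minimax-Optimal Uncoded Transmission With Online Power Control}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When the devices of a federated learning system send their gradients uncoded, receiver noise both protects the data and slows down training. For smooth Polyak-{\L}ojasiewicz (PL) losses, Liu and Simeone found the power allocation that minimizes an upper bound on the optimality gap of fixed-step gradient descent under differential privacy (DP) and power constraints. This paper characterizes the optimality gap itself when the power control, the query points and the processing at the server are all free. For non-orthogonal multiple access (NOMA) and every fading sequence, the minimax gap is shown to be, up to universal constants, the sum of an explicit channel term and a privacy term that does not depend on the channel. It is attained by a closed-form scheme that adds no artificial noise and needs no knowledge of future channels. On a static channel, the noise floor of fixed-step descent is replaced by a term that vanishes with the number of rounds. The converse covers all adaptive protocols, holds once the model dimension exceeds a polylogarithmic threshold, and shows that the privacy term must carry a factor of the condition number. Under orthogonal multiple access (OMA), the privacy term is shown to grow by a factor equal to the number of devices.
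\end{abstract}

\section{Introduction}

Federated learning (FL) trains a model on data that remain on a set of devices. If the devices send their gradients in analog form, the server sees them through Gaussian receiver noise, and this noise can provide differential privacy (DP) \cite{dwork}. Liu and Simeone \cite{LS} studied the resulting trade-off for $L$-smooth losses that satisfy the Polyak-{\L}ojasiewicz (PL) inequality with constant $\mu$. Their main theorems give the transmit powers that minimize a convergence bound for gradient descent with learning rate $1/L$. They also give a sufficient condition under which full power is already private, so that privacy comes ``for free''.

Minimizing an upper bound for one algorithm does not tell us how well the system can perform. This paper answers that question for uncoded gradient transmission. We give a better scheme, and we prove that no protocol improves on it by more than universal constants.

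\subsection{Wireless Federated Learning}

Over-the-air computing lets the multiple access channel add up the local gradients \cite{zhu,amiri}. Power control for PL losses without privacy is studied in \cite{cao}, and it is well known that decreasing learning rates remove the noise floor of stochastic gradient descent \cite{karimi}. Converse results for gradients observed in Gaussian noise are available for convex losses \cite{raginsky,jha}.

For PL losses, write $\kappa=L/\mu$. Yue, Fang and Lin \cite{yue} showed that deterministic methods need order $\kappa\log(\Delta/\varepsilon)$ exact gradients to reduce the optimality gap from $\Delta$ to $\varepsilon$. For gradient noise of variance $\sigma^2$, Masiha, Kiyavash and Thiran \cite{masiha} and Ou and Wang \cite{ouwang} recently proved the lower bound $\kappa\sigma^2/(\mu\varepsilon)$, which exceeds the strongly convex rate by a factor $\kappa$. Reference \cite{ouwang} also obtains the logarithmic term for randomized methods, in dimension polynomial in $\kappa$ and $1/\varepsilon$.

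These stochastic bounds do not apply to a wireless channel. Following \cite{arjevani}, they use noise that is designed together with the loss and erases the next useful direction with high probability. Receiver noise is additive and isotropic, and the server controls its level.

\subsection{Differential Privacy for Federated Learning}

Channel noise is also used as a privacy mechanism in \cite{seif,koda}. Among later works, Liang \emph{et al.} \cite{liang} treat a multi-antenna server that releases only the final model, and Kalarde \emph{et al.} \cite{kalarde} give an online scaling rule with a regret guarantee on the privacy leakage. Like \cite{LS}, they optimize or constrain a convergence upper bound. The online schemes of \cite{LS,liang} are heuristics based on channel prediction. Without a channel, noise schedules for PL losses are optimized in \cite{hong}.

With $n$ samples, dimension $d$ and unit gradient bound, the schedules of \cite{LS,hong} have a privacy cost of order $\kappa d/(\mu n^2)$ at a fixed privacy level. The known lower bound comes from strongly convex losses and is of order $d/(\mu n^2)$ \cite{bassily}. If every sample loss is smooth, variance reduction attains the smaller rate up to logarithms \cite{menartKL}. The model of \cite{LS} asks only that the global loss be smooth. To our knowledge, it was not known whether a better use of the noisy gradients could remove the factor $\kappa$ in this model.

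\subsection{Contributions and Organization}

We keep the system model of \cite{LS} and let the server do anything with it. The contributions are as follows.

\noindent $\bullet$ {\bf An additive privacy cost:} We choose powers and learning rates jointly, in closed form. For every fading sequence, the gap is at most a non-private term plus
\begin{equation}\label{eq:P}
(\text{Privacy term})\qquad \cP=\frac{8Ld\gamma^2}{\mu^2n^2\nu^2},
\end{equation}
where $\gamma$ bounds the sample gradients and $\nu$ is the exact Gaussian privacy parameter for $(\epsilon,\delta)$ (Theorem~\ref{thm:ach}). The improvement over the scheme of \cite{LS} is by an unbounded factor. The condition for free privacy becomes necessary and sufficient.

\noindent $\bullet$ {\bf An online scheme with a guarantee:} The same scheme can run without knowing future channels or the number of rounds. Its guarantee is then at most a factor of two worse.

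\noindent $\bullet$ {\bf A matching converse:} No protocol improves on either term beyond universal constants, even with adaptive powers, artificial noise and advance knowledge of all channels (Theorem~\ref{thm:minimax}). In particular, the factor $\kappa$ in \eqref{eq:P} is unavoidable. The proof gives the lower bounds of \cite{masiha,ouwang} for variance-bounded noise in a stronger form: the noise is isotropic Gaussian and the dimension is polylogarithmic.

\noindent $\bullet$ {\bf NOMA versus OMA:} With $K$ devices, orthogonal access has privacy term of order $K\cP$, again with a matching converse (Theorem~\ref{thm:oma}).

Section~\ref{sec:model} gives the models and definitions. Sections~\ref{sec:noma} and \ref{sec:oma} treat NOMA and OMA, and Section~\ref{sec:concl} concludes. The longer proofs are in the appendices. Throughout, $c$ and $C$ denote positive universal constants whose values may change from line to line.

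\section{Models and Definitions}\label{sec:model}

\subsection{Learning Protocol}

Device $k\in\{1,\dots,K\}$ holds a data set $\cD_k$ of $D_k$ samples, and $n=\sum_kD_k$. We identify a sample with its loss, a continuously differentiable function $f:\R^d\to\R$. The server wishes to minimize
\begin{equation}
(\text{Global loss})\qquad F=g+R,\qquad g=\frac1n\sum_{k=1}^K\sum_{f\in\cD_k}f,
\end{equation}
where $R$ is a differentiable, strongly convex regularizer that it knows. In round $t=1,\dots,T$ it broadcasts a point $w_t$ over an ideal downlink, and device $k$ computes
\begin{equation}
(\text{Local gradient})\qquad \mathbf g_k(w_t)=\sum_{f\in\cD_k}\nabla f(w_t).
\end{equation}
After round $T$ the server outputs a model $w_{T+1}$.

\subsection{Communication Model}

Device $k$ transmits $x_{k,t}=\alpha_{k,t}(\mathbf g_k(w_t)+\mathbf n_{k,t})$, where $\alpha_{k,t}\ge0$ and $\mathbf n_{k,t}\sim\cN(0,\sigma_{k,t}^2I_d)$ is artificial noise. Given a bound $\|\mathbf g_k\|\le D_kG_k$, we impose, as in \cite{LS},
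\begin{equation}\label{eq:power}
(\text{Power constraint})\qquad \alpha_{k,t}^2\big[(D_kG_k)^2+d\sigma_{k,t}^2\big]\le P .
\end{equation}
The channel gains $h_{k,t}>0$ form an arbitrary fixed sequence, and the receiver noise is $\cN(0,N_0I_d)$. All noises are independent.

\subsubsection{NOMA} The server receives $\sum_kh_{k,t}x_{k,t}$ plus noise. As in \cite{LS}, the gradients are aligned: $h_{k,t}\alpha_{k,t}=\lambda_t$ for all $k$. After normalization, the server observes
\begin{equation}\label{eq:oracle}
(\text{Received signal})\qquad Y_t=\sqrt{s_t}\,\nabla g(w_t)+Z_t,\qquad Z_t\sim\cN(0,I_d),
\end{equation}
where $s_t=n^2\lambda_t^2/(N_0+\lambda_t^2\sum_k\sigma_{k,t}^2)$. We call $s_t$ the \emph{precision}. By \eqref{eq:power},
\begin{equation}\label{eq:sbar}
s_t\le\bar s_t:=\min_k\bar s_{k,t},\qquad \bar s_{k,t}:=\frac{n^2P}{N_0}\Big(\frac{h_{k,t}}{D_kG_k}\Big)^2 .
\end{equation}
Every $s_t\in[0,\bar s_t]$ is attained without artificial noise by taking $\lambda_t=\sqrt{N_0s_t}/n$.

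\subsubsection{OMA} Each round has $K$ blocks, one per device. The server observes
\begin{equation}\label{eq:oma}
Y_{k,t}=\sqrt{s_{k,t}}\,\mathbf g_k(w_t)/n+Z_{k,t},\qquad 0\le s_{k,t}\le\bar s_{k,t},
\end{equation}
with independent standard Gaussian vectors $Z_{k,t}$.

A \emph{protocol} is any measurable rule by which the server chooses $w_t$, $\alpha_{k,t}$, $\sigma_{k,t}$ and the output. It may use the past received signals, private coins, the regularizer, and all channel gains, including future ones. A protocol is \emph{scheduled} if $\alpha_{k,t}$ and $\sigma_{k,t}$ depend only on the channel gains and the problem parameters.

\subsection{Differential Privacy}

The server is honest but curious. Its \emph{view} consists of its coins and all received signals.

\begin{definition}[Differential Privacy \cite{dwork}]
A protocol is $(\epsilon,\delta)$-DP if $\Pr_{\cD}(\mathcal A)\le e^\epsilon\Pr_{\cD'}(\mathcal A)+\delta$ for every event $\mathcal A$ of the view, and for all data sets $\cD,\cD'$ that differ by the replacement of one sample and whose samples satisfy $\|\nabla f\|\le\gamma$.
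\end{definition}

We take $\epsilon>0$ and $0<\delta<1$. With $\Phi$ the standard normal distribution function and $Z\sim\cN(0,1)$, let
\begin{equation}\label{eq:curve}
\delta_\epsilon(x)=\Phi\Big(\frac x2-\frac\epsilon x\Big)-e^\epsilon\Phi\Big(-\frac x2-\frac\epsilon x\Big)=\E\big(1-e^{\epsilon-x^2/2-xZ}\big)_+ .
\end{equation}
This function increases strictly from $0$ to $1$ on $(0,\infty)$. Define $\nu$ by $\delta_\epsilon(\nu)=\delta$, and put
\begin{equation}\label{eq:S}
(\text{Privacy budget})\qquad S=\Big(\frac{n\nu}{2\gamma}\Big)^2,\qquad\text{so that}\qquad \cP=\frac{2\kappa d}{\mu S}.
\end{equation}

\subsection{Assumptions on the Loss Functions}

\begin{assumption}[Smoothness]\label{as:1}
The gradient $\nabla F$ is $L$-Lipschitz.
\end{assumption}

\begin{assumption}[PL Inequality]\label{as:2}
The minimum $F^*$ is attained, $\|\nabla F(w)\|^2\ge2\mu(F(w)-F^*)$ for all $w$, and $F(0)-F^*\le\Delta$. We write $\kappa=L/\mu\ge1$.
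\end{assumption}

\begin{assumption}[Bounded Gradients]\label{as:3}
Every sample satisfies $\|\nabla f\|\le\gamma$, and $\|\mathbf g_k\|\le D_kG_k$ with $G_k\le\gamma$.
\end{assumption}

These are the assumptions of \cite{LS}, with two adjustments that give a well-defined worst case. The gradient bounds hold everywhere and do not vary with $t$, and the known vector $\nabla R(w_t)$ is added by the server instead of being transmitted. The quantity we study is
\begin{equation}
(\text{Minimax gap})\qquad \cE^*=\inf\,\sup\ \E\big[F(w_{T+1})-F^*\big].
\end{equation}
The infimum is over all $(\epsilon,\delta)$-DP NOMA protocols that obey \eqref{eq:power}. The supremum is over all regularizers and data sets that satisfy Assumptions~\ref{as:1}--\ref{as:3}.

\section{Non-Orthogonal Multiple Access}\label{sec:noma}

We first determine which precisions are compatible with privacy. We then analyze convergence with a free learning rate, optimize, and prove the converse.

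\subsection{Differential Privacy Analysis}

For scheduled protocols, the exact answer follows from known facts about the Gaussian mechanism \cite{balle,dong}.

\begin{lemma}[Exact Privacy of Scheduled Protocols]\label{lem:dp}
A scheduled NOMA protocol is $(\epsilon,\delta)$-DP if and only if $\sum_ts_t\le S$. A scheduled OMA protocol is $(\epsilon,\delta)$-DP if and only if $\sum_ts_{k,t}\le S$ for every $k$.
\end{lemma}

\begin{IEEEproof}
By \cite{dong}, the adaptive composition of mechanisms that add $\cN(0,I_d)$ to statistics of $\ell_2$-sensitivity at most $x_t$, with the $x_t$ fixed in advance, is $(\epsilon,\delta_\epsilon(x))$-DP for $x^2=\sum_tx_t^2$. Here $x_t=2\gamma\sqrt{s_t}/n$, which proves sufficiency. For necessity, replace a sample $f(w)=\gamma\langle e,w\rangle$, $\|e\|=1$, by $-f$. The log-likelihood ratio of the view is then $\cN(x^2/2,x^2)$, so the smallest admissible $\delta$ is $\delta_\epsilon(x)$. For OMA, apply the same argument to the signals of the device whose sample is replaced.
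\end{IEEEproof}

An adaptive protocol can be private without keeping $\sum_ts_t\le S$ on every run. The next lemma limits what it can gain.

\begin{lemma}[Privacy Limits Adaptive Power Control]\label{lem:adapt}
Let $\delta\le0.1$ and $d\ge16\log(2/\delta)$. Run any $(\epsilon,\delta)$-DP NOMA protocol on a data set whose samples satisfy $\|\nabla f\|\le\gamma/2$. Then $\Pr(\sum_ts_t\le S')\ge1/2$, where $S'=5\cdot10^5\,S$.
\end{lemma}

\begin{IEEEproof}
See Appendix~\ref{app:adapt}.
\end{IEEEproof}

\subsection{Convergence Analysis}

Starting from $w_1=0$, consider the update
\begin{equation}\label{eq:update}
(\text{Model update})\qquad w_{t+1}=w_t-\frac{\beta_t}{L}\Big(\nabla R(w_t)+\frac{Y_t}{\sqrt{s_t}}\Big),\qquad 0\le\beta_t\le1 .
\end{equation}
A round with $\beta_t=0$ is skipped.

\begin{lemma}[Optimality Gap Recursion]\label{lem:step}
For deterministic $\beta_t$ and $s_t>0$, the gap $e_t=\E[F(w_t)-F^*]$ satisfies
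\begin{equation}\label{eq:step}
e_{t+1}\le\Big(1-\frac{\beta_t(2-\beta_t)}\kappa\Big)e_t+\frac{\beta_t^2}{\kappa}\cdot\frac{d}{2\mu s_t}.
\end{equation}
\end{lemma}

\begin{IEEEproof}
By smoothness,
\[
\E[F(w_{t+1})\mid w_t]\le F(w_t)-\frac{\beta_t(2-\beta_t)}{2L}\|\nabla F(w_t)\|^2+\frac{\beta_t^2d}{2Ls_t}.
\]
Apply the PL inequality and take expectations.
\end{IEEEproof}

With $\beta_t=1$, iterating \eqref{eq:step} gives the bound that is minimized in \cite{LS}. Optimizing $\beta_t$ can only lower it, whatever the powers. At full power the noise level is
\begin{equation}\label{eq:v}
v_t=\frac{d}{2\mu\bar s_t},
\end{equation}
and the best choice $\beta_t=b_t/(b_t+v_t)$ gives $e_t\le b_t$, where
\begin{equation}\label{eq:b}
(\text{Non-private bound})\qquad b_1=\Delta,\qquad b_{t+1}=b_t-\frac{b_t^2}{\kappa(b_t+v_t)} .
\end{equation}
The sequence $b_t$ is positive and decreasing, so a deep fade does no harm.

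\subsection{Optimization}

Fix a floor $b_\star>0$ and let $\hat b_t=\max\{b_t,b_\star\}$. The proposed scheme adds no artificial noise and runs \eqref{eq:update} with
\begin{equation}\label{eq:scheme}
\beta_t=\kappa\Big(1-\frac{\hat b_{t+1}}{\hat b_t}\Big),\qquad
s_t=\min\{\bar s_t,r_t\},\qquad
r_t=S\bigg(\sqrt{\frac{b_\star}{\hat b_{t+1}}}-\sqrt{\frac{b_\star}{\hat b_t}}\bigg).
\end{equation}
It spends privacy in proportion to the progress that the current channel allows.

\begin{theorem}\label{thm:ach}
Under Assumptions~\ref{as:1}--\ref{as:3}, the following hold for every $d$, $T$, $(\epsilon,\delta)$ and every sequence of channel gains.
\begin{itemize}
\item \emph{Free privacy.} Full-power transmission without artificial noise achieves $e_{T+1}\le b_{T+1}$. It is $(\epsilon,\delta)$-DP if and only if
\begin{equation}\label{eq:free}
\frac{4P\gamma^2}{N_0}\sum_{t=1}^T\min_k\Big(\frac{h_{k,t}}{D_kG_k}\Big)^2\le\nu^2 .
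\end{equation}
\item \emph{Offline.} With $b_\star=b_{T+1}$, scheme \eqref{eq:scheme} is $(\epsilon,\delta)$-DP and achieves $e_{T+1}\le b_{T+1}+\cP$.
\item \emph{Online.} With $b_\star=\cP$, scheme \eqref{eq:scheme} uses in round $t$ only the gains up to round $t$ and does not depend on $T$. It is $(\epsilon,\delta)$-DP, and for every $t$ it achieves
\[
e_t\le\hat b_t+\sqrt{\cP\,\hat b_t}\le2\max\{b_t,\cP\}.
\]
\end{itemize}
\end{theorem}

\begin{IEEEproof}
See Appendix~\ref{app:ach}.
\end{IEEEproof}

Three observations relate Theorem~\ref{thm:ach} to \cite[Theorem~2]{LS}. First, condition \eqref{eq:free} is exact, so it is implied by the sufficient condition given there. Second, even when \eqref{eq:free} fails, privacy inflates the bound $b_{T+1}$ only by the factor $1+\cP/b_{T+1}$. This factor can be close to one at any signal-to-noise ratio.

Third, on a static channel, $v_t=v$, the bound optimized in \cite{LS} is at least $v(1-(1-1/\kappa)^T)$ for every power allocation, while $b_{T+1}$ decays as $\kappa v/T$ (Corollary~\ref{cor:static}). The floor is not only a feature of that bound. On $F(w)=L\|w\|^2/2$, the learning rate $1/L$ leaves a gap of exactly $d/(2Ls_T)\ge v/\kappa$ for every $T$. Hence the improvement is unbounded as $T$ and $S$ grow.

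\subsection{Converse}

For $\omega>0$, define
\begin{equation}\label{eq:C}
(\text{Channel term})\qquad \cC_\omega=\tilde b_{T+1},\qquad \tilde b_1=\Delta,\qquad
\frac1{\tilde b_{t+1}}=\frac1{\tilde b_t}+\frac{\omega}{\kappa(\tilde b_t+v_t)} .
\end{equation}
Changing $\omega$ amounts to multiplying $\kappa$ by a constant. The map $\tilde b_t\mapsto\tilde b_{t+1}$ is increasing and $1-x\le1/(1+x)$, so $b_{T+1}\le\cC_1$.

The core of the converse concerns \emph{strategies} that choose $(w_t,s_t)$ adaptively, possibly at random, observe \eqref{eq:oracle}, and output an arbitrary point.

\begin{lemma}[Lower Bounds for Gaussian Gradient Noise]\label{lem:oracle}
There is a universal $\omega_0\ge1$ with the following property. Let $\kappa\ge2$. In each case below there are a positive definite quadratic form $R$ and a family of smooth functions $g$ with $\|\nabla g\|\le C\sqrt{\mu\Delta}\log^3\kappa$, such that $F=g+R$ satisfies Assumptions~\ref{as:1} and \ref{as:2}, and the stated bound holds for some member of the family.
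\begin{enumerate}
\item[(a)] Let $S_0>0$ and $d\ge C\log^2\kappa$. Every strategy that has $\Pr(\sum_ts_t\le S_0)\ge1/2$ on all members has expected gap at least $c\min\{\Delta,\kappa d/(\mu S_0)\}$.
\item[(b)] Let $v_1,\dots,v_T>0$ and $d\ge C\log\kappa\,\log(\kappa T)$. Every strategy with $s_t\le d/(2\mu v_t)$ for all $t$ has expected gap at least $c\,\cC_{\omega_0}$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
See Appendices~\ref{app:family} and \ref{app:oracle}.
\end{IEEEproof}

The hard functions hide a sequence of unit vectors, called keys, which must be found in order. Order $\kappa$ keys separate one level of the gap from the next, and each takes one round and order $d$ nats to find. The keys are arranged like the states of a binary counter, so that $O(\log\kappa)$ blocks of coordinates suffice.

Several ingredients have precedents. Chains of hidden random directions are used in \cite{carmon,arjevani}, and geometrically shrinking stages in \cite{yue,ouwang}. Menart and Nikolov \cite{menartN} charge order $d$ nats per hidden vector for nonsmooth convex losses. Hidden paths in low dimension, for finding stationary points, are constructed in \cite{OPW,ZLS}.

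\begin{theorem}\label{thm:minimax}
Let $\kappa\ge2$, $\delta\le0.1$, and
\begin{equation}\label{eq:hyp}
d\ge C\big(\log\kappa\,\log(\kappa T)+\log(1/\delta)\big),\qquad \min_kG_k\ge C\sqrt{\mu\Delta}\,\log^3\kappa .
\end{equation}
Then, for every $\epsilon$, every power $P$ and every sequence of channel gains,
\begin{equation}\label{eq:minimax}
c\,\big(\cC_{\omega_0}+\min\{\Delta,\cP\}\big)\ \le\ \cE^*\ \le\ \cC_1+\min\{\Delta,\cP\}.
\end{equation}
The bound $\cE^*\ge c\min\{\Delta,\cP\}$ holds for every $T$ if the first condition in \eqref{eq:hyp} is weakened to $d\ge C(\log^2\kappa+\log(1/\delta))$. The bound $c\,\cC_{\omega_0}$ holds also without the DP constraint.
\end{theorem}

\begin{IEEEproof}
The upper bound follows from Theorem~\ref{thm:ach}, or from the output $0$ if $\cP>\Delta$. For the lower bound, give every sample the same loss $g$ from Lemma~\ref{lem:oracle}. By \eqref{eq:hyp}, $\|\nabla g\|\le\min_kG_k/2\le\gamma/2$, so Assumption~\ref{as:3} holds, and a protocol is a strategy for \eqref{eq:oracle}. Lemma~\ref{lem:adapt} and part (a), with $S_0=S'$, give $c\min\{\Delta,\cP\}$. The constraint \eqref{eq:sbar} and part (b) give $c\,\cC_{\omega_0}$. The larger of the two bounds is at least half their sum.
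\end{IEEEproof}

Theorem~\ref{thm:minimax} also says when privacy is free for the best protocol. If $\cP$ is at most of the order of $b_{T+1}$, the non-private guarantee survives up to a constant. If $\min\{\Delta,\cP\}$ is much larger than $b_{T+1}$, every private protocol is much worse than non-private descent.

\begin{corollary}[Static Channels]\label{cor:static}
If $v_t=v$ for all $t$, then under the conditions of Theorem~\ref{thm:minimax},
\[
c\Big(\Delta e^{-\omega_0T/\kappa}+\min\Big\{\Delta,\frac{\kappa v}T+\cP\Big\}\Big)\le\cE^*\le\Delta e^{-T/(4\kappa)}+\min\Big\{\Delta,\frac{4\kappa v}T+\cP\Big\}.
\]
\end{corollary}

\begin{IEEEproof}
From \eqref{eq:C}, $1/\cC_\omega\le e^{\omega T/\kappa}/\Delta$ and $1/\cC_\omega\le1/\Delta+\omega T/(\kappa v)$. This gives the lower bound. In \eqref{eq:b}, a round with $b_t\ge v$ multiplies $b_t$ by at most $1-1/(2\kappa)$, and a round with $b_t<v$ increases $1/b_t$ by at least $1/(2\kappa v)$. One of the two cases occurs at least $T/2$ times. Hence $b_{T+1}\le\max\{\Delta e^{-T/(4\kappa)},4\kappa v/T\}$, and Theorem~\ref{thm:ach} gives the upper bound.
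\end{IEEEproof}

\begin{remark}[The conditions \eqref{eq:hyp}]
Some condition on $d$ is needed: for $d\le3$, the factor $\kappa$ in the noise term can be replaced by logarithms \cite{ouwang}. The second condition is also mild. If training starts at the minimizer of $R$, the PL inequality already bounds the initial gap by $\max_kG_k^2/(2\mu)$. For equal $G_k$, the condition thus excludes only a range of $\Delta$ whose endpoints differ by a factor $O(\log^6\kappa)$. When it fails, the converse still applies with a smaller $\Delta$.
\end{remark}

\section{Orthogonal Multiple Access}\label{sec:oma}

For OMA, let $\cE^*_{\sf OMA}$ be the minimax gap over scheduled $(\epsilon,\delta)$-DP protocols. Define $b_t$ and $\cC_\omega$ as before, with \eqref{eq:v} replaced by
\begin{equation}
v_t=\frac d{2\mu}\sum_{k=1}^K\frac1{\bar s_{k,t}} .
\end{equation}
The scheme uses $\beta_t$ and $r_t$ from \eqref{eq:scheme}, sets $s_{k,t}=\min\{\bar s_{k,t},r_t\}$, and replaces $Y_t/\sqrt{s_t}$ in \eqref{eq:update} by $\sum_kY_{k,t}/\sqrt{s_{k,t}}$.

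\begin{theorem}\label{thm:oma}
The offline and online guarantees of Theorem~\ref{thm:ach} hold for OMA with $\cP$ replaced by $K\cP$. Conversely, let $\kappa\ge2$ and $\min_kD_kG_k/n\ge C\sqrt{\mu\Delta}\log^3\kappa$.
\begin{itemize}
\item If $d\ge C\log^2\kappa$, then $\cE^*_{\sf OMA}\ge c\min\{\Delta,K\cP\}$ for all channel gains.
\item If $d\ge C\log\kappa\,\log(\kappa T)$ and the gains do not vary with $t$, then also $\cE^*_{\sf OMA}\ge c\,\cC_{\omega_0}$.
\end{itemize}
\end{theorem}

\begin{IEEEproof}
The gradient estimate has noise variance $\sum_k1/s_{k,t}\le2\mu v_t/d+K/r_t$ per coordinate, and $\sum_ts_{k,t}\le\sum_tr_t\le S$. The argument of Appendix~\ref{app:ach} therefore applies with $K\cP$ in place of $\cP$.

For the converse, fix weights $\pi_k\ge0$ with sum one. Give every sample of device $k$ the loss $(n\pi_k/D_k)g$, with $g$ from Lemma~\ref{lem:oracle}. Assumption~\ref{as:3} holds, and $Y_{k,t}=\pi_k\sqrt{s_{k,t}}\nabla g(w_t)+Z_{k,t}$. After an orthogonal transformation across $k$, these $K$ signals consist of pure noise and one observation \eqref{eq:oracle} with $s_t=\sum_k\pi_k^2s_{k,t}$.

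For $\pi_k=1/K$, Lemma~\ref{lem:dp} gives $\sum_ts_t\le S/K$, and Lemma~\ref{lem:oracle}(a) applies. For static gains and $\pi_k\propto1/\bar s_{k,t}$, we get $s_t\le(\sum_k1/\bar s_{k,t})^{-1}=d/(2\mu v_t)$, and Lemma~\ref{lem:oracle}(b) applies.
\end{IEEEproof}

The advantage of NOMA under privacy constraints was observed numerically in \cite{LS}. Theorems~\ref{thm:minimax} and \ref{thm:oma} show that, in the privacy-limited regime, the advantage is a factor of order $K$.

\section{Conclusions}\label{sec:concl}

For private uncoded gradient transmission with PL losses, the minimax optimality gap under NOMA is the sum of a channel term and a privacy term. An online scheme without artificial noise attains both up to constants. The privacy term is larger than the strongly convex rate by the condition number, and no choice of powers, query points or server processing removes this factor.

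Some questions remain. Our bounds match only up to universal constants, one of which multiplies $\kappa$ in the channel term and so appears in the exponent of the transient. We do not know the smallest dimension in which the converse holds. For OMA, the channel term is shown to be tight only on static channels. Finally, the converse concerns the signals of Section~\ref{sec:model}. It does not cover coded transmission, NOMA without alignment, or devices that send other functions of their data.

\appendices

\section{Proof of Lemma~\ref{lem:adapt}}\label{app:adapt}

We first show that
\begin{equation}\label{eq:growth}
\delta_\epsilon(60\nu)\ge8\delta .
\end{equation}
Let $\varphi$ be the standard normal density and $k(x)=x/2-\epsilon/x$, which is increasing. Differentiating \eqref{eq:curve} gives $\delta_\epsilon'(x)=\varphi(k(x))$.

Suppose $k(60\nu)\le2$. For $x\le\nu$ we have $k(x)\le k(60x)\le2$, and so $\varphi(k(60x))\ge e^{-2}\varphi(k(x))$. Integrating over $(0,\nu)$ gives $\delta_\epsilon(60\nu)\ge60e^{-2}\delta\ge8\delta$.

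Suppose instead $k(x)>2$ at $x=60\nu$, and put $y=x/2+\epsilon/x>2$. Then $e^\epsilon\Phi(-y)\le e^\epsilon\varphi(y)/y=\varphi(k(x))/y\le\varphi(2)/2$. Hence $\delta_\epsilon(x)\ge\Phi(2)-\varphi(2)/2>0.9\ge8\delta$. This proves \eqref{eq:growth}.

Next, we truncate the view. If the cumulative precision reaches $S'$, consider the first round in which it does, and let $s'\le s_t$ be the amount needed to reach $S'$ exactly. Replace $Y_t$ by $\sqrt{s'/s_t}\,Y_t+\sqrt{1-s'/s_t}\,Z'$, with fresh standard Gaussian $Z'$, and discard all later rounds. This is post-processing, so the truncated view is $(\epsilon,\delta)$-DP. From now on, $s_t$ and $Z_t$ refer to the truncated view. Let $\tau=\sum_ts_t\le S'$ and $W=\sum_t\sqrt{s_t}Z_t$. It suffices to prove $\Pr(\tau=S')\le1/2$.

For every $a\in\R^d$, $\E\exp(\langle a,W\rangle-\|a\|^2\tau/2)=1$. Therefore $W+\sqrt{S'-\tau}\,Z''\sim\cN(0,S'I_d)$ for an independent standard Gaussian $Z''$. We use the standard bounds $\Pr(\chi_d^2<d/2)\le e^{-d/16}$ and $\Pr(\chi_d^2>4d)\le e^{-d/16}$ \cite{laurent}. With $\mathcal A=\{\tau=S',\ \|W\|^2\ge S'd/2\}$, they give
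\begin{equation}\label{eq:A}
\Pr(\tau=S')\le\Pr(\mathcal A)+\delta/2 .
\end{equation}

For $\|a\|\le\gamma/2$, adding $\langle a,w\rangle$ to one sample gives an admissible neighboring data set. The log-likelihood ratio of the new view with respect to the original one is $\Lambda_a=\langle a,W\rangle/n-\|a\|^2\tau/(2n^2)$. Hence DP implies
\begin{equation}\label{eq:hockey}
\E\big(1-e^{\epsilon+\Lambda_a}\big)_+\le\delta .
\end{equation}

Take $a=\gamma\zeta/(4\sqrt d)$ with an independent $\zeta\sim\cN(0,I_d)$. Outside an event of probability at most $\delta$, we have $\gamma^2/32\le\|a\|^2\le\gamma^2/4$. Let $x^2=\gamma^2S'/(32n^2)$, so that $x\ge60\nu$, and let $\Psi(z)=(1-e^{\epsilon-x^2/2-z})_+$. For such $a$, on $\mathcal A$, the integrand in \eqref{eq:hockey} is at least $\Psi(-\langle a,W\rangle/n)$.

Given a view in $\mathcal A$, the variable $\langle a,W\rangle/n$ is centered Gaussian with standard deviation $x'\ge x$. Since $\Psi$ is nonnegative and nondecreasing,
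\[
\E\Psi(x'Z)\ge\E[\Psi(xZ);Z>0]\ge\tfrac12\delta_\epsilon(x)\ge4\delta .
\]
Average \eqref{eq:hockey} over the admissible $a$ and use $\Psi\le1$. This gives $\delta\ge\Pr(\mathcal A)(4\delta-\delta)$. By \eqref{eq:A}, $\Pr(\tau=S')\le1/3+\delta/2<1/2$. \hfill$\Box$

\section{Proof of Theorem~\ref{thm:ach}}\label{app:ach}

The first statement follows from \eqref{eq:b} and Lemma~\ref{lem:dp}, since \eqref{eq:free} is the inequality $\sum_t\bar s_t\le S$.

Scheme \eqref{eq:scheme} is scheduled, and the sum of the $r_t$ telescopes to at most $S$. It is therefore private by Lemma~\ref{lem:dp}. We prove by induction that, for every $b_\star>0$,
\begin{equation}\label{eq:ind}
e_t\le\hat b_t+\cP\sqrt{\hat b_t/b_\star}.
\end{equation}
The choices $b_\star=b_{T+1}$ and $b_\star=\cP$ then give the two remaining statements.

The bound holds for $t=1$. If $\beta_t=0$, neither side changes. Otherwise $\hat b_t=b_t$, $r_t>0$, and $0<\beta_t\le b_t/(b_t+v_t)$. Write $\beta=\beta_t$ and
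\[
\rho=\sqrt{1-\beta/\kappa}=\sqrt{\hat b_{t+1}/\hat b_t}\in(0,1),\qquad Q=\cP\sqrt{\hat b_t/b_\star}.
\]
Insert \eqref{eq:ind} and $1/s_t\le1/\bar s_t+1/r_t$ into \eqref{eq:step}. Since $1-\beta(2-\beta)/\kappa\le\rho^2$,
\[
e_{t+1}\le\Big[b_t-\frac\beta\kappa\big(2b_t-\beta(b_t+v_t)\big)\Big]+\rho^2Q+\frac{\beta^2d}{2\kappa\mu r_t}.
\]
The bracket is at most $b_t(1-\beta/\kappa)=\hat b_{t+1}$. Using $\beta=\kappa(1-\rho^2)$, $r_t=S\sqrt{b_\star/\hat b_t}\,(1-\rho)/\rho$ and \eqref{eq:S}, the last term equals
\[
\tfrac14Q\rho(1-\rho)(1+\rho)^2\le Q\rho(1-\rho).
\]
Thus $e_{t+1}\le\hat b_{t+1}+\rho Q$, which is \eqref{eq:ind} at $t+1$. \hfill$\Box$

\section{The Hard Functions}\label{app:family}

\begin{proposition}\label{prop:family}
There is a universal $\xi\in(0,1/32]$ with the following property. Let $\kappa\ge2$, $M\ge1$, $d\ge C\log\kappa$, and $\Delta_m=\xi^{2(m-1)}\Delta$. There are a positive definite quadratic form $R$ and smooth functions $F=g+R$ indexed by keys $u_1,\dots,u_J$, with $J\le C\kappa M$.

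Key $u_j$ ranges over the unit sphere of a fixed subspace of dimension $d_j\ge d/(C\log\kappa)$. The keys form $M$ consecutive stages, and each stage has at least $c\kappa$ keys with $d_j\ge d/2$. Let $m(j)$ be the stage of key $j$.

There are closed sets $\cT_j$ and smooth functions $F_j$ determined by $u_1,\dots,u_j$, and smooth functions $F_j^-$ determined by $u_1,\dots,u_{j-1}$, such that for all values of the keys:
\begin{enumerate}
\item[(P1)] $F$ satisfies Assumptions~\ref{as:1} and \ref{as:2}, and $\|\nabla g\|\le C\sqrt{\mu\Delta}\log^3\kappa$.
\item[(P2)] $F-F^*\ge c\Delta_M$ outside $\cT_J$.
\item[(P3)] $F=F_j$ outside $\bigcup_{i\ge j}\cT_i$.
\item[(P4)] $\|\nabla F_j-\nabla F_j^-\|^2\le C\mu\Delta_{m(j)}$ and $\|\nabla F-\nabla F_j\|^2\le C\kappa\mu\Delta_{m(j)}$ everywhere.
\item[(P5)] For fixed $w$ and $u_1,\dots,u_{j-1}$, and uniform $u_j$, $\Pr(w\in\cT_j)\le e^{-3d_j/8}$.
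\end{enumerate}
\end{proposition}

Fix smooth nonincreasing functions $\theta,\chi,\psi:[0,\infty)\to[0,\infty)$, constant near $0$, with
\begin{align*}
&\theta=1\text{ on }[0,\tfrac18], &&\theta=0\text{ on }[\tfrac14,\infty),\\
&\chi'\le-2\text{ on }[\tfrac18,\tfrac14], &&\chi=0\text{ on }[\tfrac12,\infty),\\
&\psi'\le-2\text{ on }[\tfrac14,2], &&\psi=0\text{ on }[3,\infty).
\end{align*}
Let $C_1=\chi(0)+\psi(0)$. The first five steps below treat large $\kappa$ and work for any $\xi\le1/32$. The last step treats bounded $\kappa$ and fixes $\xi$.

\subsection{Registers and Gates}

Let $I\ge1$, $N=2^I$ and $\ell_i=2^i/(i+1)^2$. Split the coordinates into blocks, called \emph{registers}. There are two registers of each level $i=1,\dots,I$ and one top register, all of dimension $\lfloor d/(4I+2)\rfloor$. One register of level $0$ holds the remaining coordinates, of which there are at least $d/2$.

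A register $r$ of level $i$ has \emph{length} $\ell(r)=\ell_i$, and the top register has length $\ell_I$. We have
\begin{equation}\label{eq:lengths}
\ell_i\ge\frac49,\qquad \frac12\le\frac{\ell_{i+1}}{\ell_i}\le2,\qquad \sum_r\ell(r)\le CN,\qquad \sum_{i'\ge i}\frac{\ell_i}{\ell_{i'}}\le C .
\end{equation}
Write $x_r$ for the part of $x\in\R^d$ in register $r$, and let $q(x)=\sum_r\|x_r\|^2/(2\ell(r))$.

A \emph{module} is a smooth function $A=q+g_A$ together with a number $H_A$, such that
\begin{equation}\label{eq:module}
-H_A\le g_A\le0,\qquad \nabla_{x_r}g_A(x)=0\ \text{ whenever }\|x_r\|\ge4\ell(r).
\end{equation}
Put $\Gamma_A=\sup\|\nabla g_A\|$ and $\Lambda_A=\sup\|\nabla^2g_A\|$. A module is \emph{flagged} if it comes with sets of registers $\cS_A\subseteq\cU_A$ and a point $p_A$ such that:
\begin{enumerate}
\item[(F1)] $g_A$ depends only on the registers in $\cU_A$. The point $p_A$ has norm $\ell(r)$ in each register $r\in\cS_A$ and is zero in the others.
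\item[(F2)] $A(x)-q(x-p_A)$ is constant on $\cN_A=\{x:\|x_r-p_{A,r}\|\le\ell(r)/8\text{ for all }r\in\cS_A\}$.
\item[(F3)] Outside $\cN_A$, the part of $\nabla A$ in the registers $\cU_A$ has norm at least $1/16$.
\end{enumerate}
Its \emph{flag} is $\phi_A(x)=\prod_{r\in\cS_A}\theta(2\|x_r-p_{A,r}\|/\ell(r))$, which vanishes outside $\cN_A$. The function $q$ is a flagged module with $H_q=0$, no registers, and flag $1$.

We now define how to run two modules in sequence. Let $z$ be a register of length $\ell$; we also write $z$ for $x_z$. Let $u$ be a unit vector in this register. Let $A$ be a flagged module with $z\notin\cU_A$, such that $\cS_A$ has at most two registers, each of length at least $\ell/2$. Let $B$ be a module with $\nabla_zg_B=0$ whenever $\|z\|\ge\ell/8$. Put $\varrho=\|z/\ell-u\|$ and $H=H_A+C_1\ell$, and define
\begin{align}
A^+&=A-\ell\,\phi_A\,\psi(\varrho)-\ell\,\chi(\varrho),\qquad B^+(x)=B(x-\ell u)-H,\nonumber\\
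(\text{Gate})\qquad A*B&=(1-\theta(\varrho))A^++\theta(\varrho)B^+ .\label{eq:gate}
\end{align}
The term containing $\psi$ is the \emph{hint}. It points toward the key $u$, but it is present only once $A$ has been nearly minimized.

\begin{lemma}\label{lem:gate}
The gate has the following properties.
\begin{enumerate}
\item[(i)] $A*B$ is a module with $H_{A*B}=H+H_B+\ell$.
\item[(ii)] Where $\varrho\le1/8$, $A*B=B^+$. Where $\varrho>1/8$, the part of $\nabla(A*B)$ in the registers $\cU_A\cup\{z\}$ has norm at least $1/16$.
\item[(iii)] If $B$ is flagged and $z\notin\cU_B$, then $A*B$ is flagged, with $\cU_{A*B}=\cU_A\cup\cU_B\cup\{z\}$, $\cS_{A*B}=\cS_B\cup\{z\}$ and $p_{A*B}=p_B+\ell u$.
\item[(iv)] We have
\begin{align*}
\Gamma_{A*B}&\le\max\{\Gamma_A,\Gamma_B\}+C(1+H_{A*B}/\ell),\\
\Lambda_{A*B}&\le\max\{\Lambda_A,\Lambda_B\}+C(1+\Gamma_A+\Gamma_B+H_{A*B}/\ell)/\ell .
\end{align*}
On the region $\varrho>1/8$, the second bound holds with $\Lambda_B$ computed over $\|z\|>\ell/8$ only.
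\end{enumerate}
\end{lemma}

\begin{IEEEproof}
(i) We have $-H\le A^+-q\le0$ everywhere. Where $\varrho\le1/4$,
\[
q(x-\ell u)-q(x)=\ell\big(\tfrac12-\langle z/\ell,u\rangle\big)\in[-\ell,0].
\]
On that region, therefore,
\begin{equation}\label{eq:order}
-H-H_B-\ell\le B^+-q\le-H\le A^+-q\le0 .
\end{equation}
This proves the first part of \eqref{eq:module}. If $\|z\|\ge4\ell$, then $\varrho\ge3$ and $A*B=A$, so $\nabla_zg_{A*B}=0$. If $r\ne z$ and $\|x_r\|\ge4\ell(r)$, the $x_r$-gradients of $g_A$, $g_B$ and $\phi_A$ all vanish.

(ii) The first claim is immediate. For $\varrho>1/8$, let $e$ be the unit vector along $z-\ell u$. Then $\partial_e\varrho=1/\ell$ and $\partial_eq=\varrho+\langle u,e\rangle\ge\varrho-1$. Neither $g_A$ nor $\phi_A$ depends on $z$, so
\begin{equation}\label{eq:radial}
\partial_eA^+\ge\varrho-1-\phi_A\psi'(\varrho)-\chi'(\varrho).
\end{equation}
Suppose $1/8<\varrho<1/4$. Then $\partial_eA^+\ge1$ by \eqref{eq:radial}, and $\partial_eB^+=\varrho$ by the hypothesis on $B$. The remaining term $\theta'(\varrho)(B^+-A^+)/\ell$ is nonnegative by \eqref{eq:order}. Hence $\partial_e(A*B)\ge1/8$.

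Suppose $\varrho\ge1/4$, so that $\nabla(A*B)=\nabla A^+$. There are three cases.
\begin{itemize}
\item If $x\notin\cN_A$, the flag vanishes near $x$. Then $\nabla A^+$ and $\nabla A$ agree in the registers $\cU_A$, and (F3) applies.
\item If $x\in\cN_A$ and $\phi_A(x)<1$, some $r\in\cS_A$ has $\|x_r-p_{A,r}\|>\ell(r)/16$. Differentiate along the unit vector in the direction $x_r-p_{A,r}$. By (F2), the derivative of $A$ exceeds $1/16$. The flag does not increase in this direction, so the hint contributes a nonnegative amount.
\item If $\phi_A(x)=1$, then \eqref{eq:radial} gives $\partial_eA^+\ge1$, both for $\varrho\le2$ and for $\varrho>2$.
\end{itemize}

(iii) Here $\cN_{A*B}=\{\varrho\le1/8\}\cap\cN_B$. Conditions (F1) and (F2) follow from the definition. Condition (F3) follows from (ii) where $\varrho>1/8$, and from (F3) for $B$ elsewhere.

(iv) The first and second derivatives in $x$ of $\theta(\varrho)$, $\chi(\varrho)$, $\psi(\varrho)$ and $\phi_A$ are $O(1/\ell)$ and $O(1/\ell^2)$. So $A^+-q$ has gradient at most $\Gamma_A+C$ and Hessian at most $\Lambda_A+C/\ell$. The function $B^+-q$ has gradient at most $\Gamma_B+1$, and its Hessian is a translate of $\nabla^2g_B$. Apply the product rule to \eqref{eq:gate}, using $|A^+-B^+|\le H_{A*B}$ where $\varrho\le1/4$.
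\end{IEEEproof}

\subsection{The Counter and the Stages}

Define flagged modules
\[
V_0=q*q,\qquad V_i=(V_{i-1}*V_{i-1}')*q\quad(1\le i\le I).
\]
The gate of $V_0$ uses the level-$0$ register, and the two new gates of $V_i$ use the two registers of level $i$. The module $V_{i-1}'$ is a copy of $V_{i-1}$ on the same registers. Every occurrence of a gate has its own key.

By Lemma~\ref{lem:gate}(iii), $\cS_{V_i}$ is one register of level $i$, and the inner module $V_{i-1}*V'_{i-1}$ has two flag registers, of levels $i-1$ and $i$. So all these gates meet the hypotheses above. The module $V_I$ has $3N-2$ gates, of which $N$ are of level $0$.

We have $H_{V_0}=C_1+1$ and $H_{V_i}=2H_{V_{i-1}}+2(C_1+1)\ell_i$. Since $\sum_i\ell_i2^{-i}<\infty$, it follows that $2^i\le H_{V_i}\le C2^i$, and $H_{V_i}/\ell_i\le C(i+1)^2$. Lemma~\ref{lem:gate}(iv) then gives, uniformly in the keys,
\begin{equation}\label{eq:tree}
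\Gamma_{V_i}\le C(i+1)^3,\qquad \Lambda_{V_i}\le C\sum_{i'\le i}(i'+1)^52^{-i'}\le C .
\end{equation}

For a module $W$, let $W^\xi(x)=\xi^2W(x/\xi)$. Since $q$ is quadratic, $W^\xi$ is a module with $H_{W^\xi}=\xi^2H_W$, $\Gamma_{W^\xi}=\xi\Gamma_W$ and $\Lambda_{W^\xi}=\Lambda_W$. Define
\[
W_{M+1}=q,\qquad W_m=V_I^{(m)}*W_{m+1}^\xi\quad(m=M,\dots,1),
\]
where $V_I^{(m)}$ is a fresh copy of $V_I$ and each new gate uses the top register. The hypothesis on $B$ holds by \eqref{eq:module}, because $4\xi\le1/8$. In these gates we take $H_A=2H_{V_I}$, which is a valid choice in \eqref{eq:module}. As $H_{V_I}\ge N$, this ensures
\begin{equation}\label{eq:slack}
A^+\ge N-H\quad\text{everywhere}.
\end{equation}

Lemma~\ref{lem:gate} gives $H_{W_m}\le CN+\xi^2H_{W_{m+1}}$ and $\Gamma_{W_m}\le C(I+1)^3+\xi\Gamma_{W_{m+1}}$. Hence
\begin{equation}\label{eq:chain}
H_{W_m}\le CN,\qquad \Gamma_{W_m}\le C(I+1)^3 .
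\end{equation}
The Hessian bound does not accumulate over the stages. Where $\varrho\le1/8$, $W_m$ is a translate of $W^\xi_{m+1}$ plus a constant. Where $\varrho>1/8$, only the values of $W_{m+1}^\xi$ on $\|z\|>\ell_I/8$ enter, and there it equals $q$ or a rescaled copy of $V_I$. By \eqref{eq:tree} and the last part of Lemma~\ref{lem:gate}(iv), every $W_m$ is $L_0$-smooth for a universal $L_0$.

\subsection{The PL Inequality and the Gap}

Fix $m\le M$ and write $B=W_{m+1}^\xi$. The function $W_m$ is coercive, and by Lemma~\ref{lem:gate}(ii) its minimizers have $\varrho\le1/8$. In particular, they have $\|z\|\le9\ell_I/8$. The same holds for $W_{m+1}$ (for $q$ the minimizer is $0$), so the minimizers of $B$ have $\|z\|\le\ell_I/8$. It follows that
\begin{equation}\label{eq:min}
\min W_m=\min B-H\le-H .
\end{equation}

We claim that, for a universal $C_0$,
\begin{equation}\label{eq:PL}
W_m-\min W_m\le C_0N\|\nabla W_m\|^2 .
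\end{equation}
This holds for $q$, and it is invariant under $W\mapsto W^\xi$. Where $\varrho\le1/8$, it passes from $B$ to $W_m$ by \eqref{eq:min}. Where $\varrho>1/8$, we have $\|\nabla W_m\|\ge1/16$. Moreover, each register with $\|x_r\|\ge4\ell(r)$ has $\nabla_{x_r}W_m=x_r/\ell(r)$. By \eqref{eq:lengths} and \eqref{eq:chain},
\[
W_m-\min W_m\le q+H_{W_m}\le\sum_r8\ell(r)+\tfrac12\max_r\ell(r)\,\|\nabla W_m\|^2+CN\le C_0N\|\nabla W_m\|^2 .
\]
This proves \eqref{eq:PL}. Increasing $C_0$ if necessary, we also have $W_1(0)-\min W_1\le H_{W_1}\le C_0N$.

Number the gates of $W_1$ from left to right: in $A*B$, first those of $A$, then the gate itself, then those of $B$. Stage $m$ consists of the gates of $V_I^{(m)}$ followed by one top gate. In the coordinates of $W_1$, the variable $\varrho$ of gate $j$ is
\[
\varrho_j(x)=\big\|(x_r-o_j)/(a_j\ell(r))-u_j\big\|,\qquad a_j=\xi^{m(j)-1},
\]
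where $r$ is its register. The offset $o_j$ is zero except for top gates, where it depends only on earlier keys. Let $\cT_j=\{\varrho_j\le1/2\}$. We claim that
\begin{equation}\label{eq:gap}
W_1-\min W_1\ge\xi^{2(M-1)}N\quad\text{outside }\cT_J .
\end{equation}
Gate $J$ is the top gate of $W_M$. Where its $\varrho$ exceeds $1/2$, $W_M=A^+$, so $W_M-\min W_M\ge N$ by \eqref{eq:slack} and \eqref{eq:min}. For $m<M$, the inequality $W_m\ge\min\{A^+,B^+\}$ gives
\[
W_m(x)-\min W_m\ge\min\{N,\ B(x-\ell_Iu)-\min B\}.
\]
Downward induction on $m$ proves \eqref{eq:gap}.

\subsection{Hiding the Keys}

Let $W_{1,j}$ be obtained from $W_1$ by replacing $\theta(\varrho_i)$ and $\chi(\varrho_i)$ in \eqref{eq:gate} by zero for all gates $i\ge j$, and $\psi(\varrho_i)$ by zero for all gates $i>j$. The flags and the numbers $H$ are unchanged. Let $W_{1,j}^-$ also have $\psi(\varrho_j)$ replaced by zero. Then $W_{1,j}$ depends only on $u_1,\dots,u_j$, and $W_{1,j}^-$ only on $u_1,\dots,u_{j-1}$.

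In the expanded formula for $W_1$, the hint of a gate $i\ge2$ carries a factor that vanishes outside $\cT_{i-1}$. Indeed, if the left operand of gate $i$ contains gates, its last one is $i-1$, and by Lemma~\ref{lem:gate}(iii) the flag has the factor $\theta(2\varrho_{i-1})$. Otherwise gate $i$ is the first gate in the right operand of gate $i-1$, and is multiplied by $\theta(\varrho_{i-1})$. Also, $\theta(\varrho_i)$ and $\chi(\varrho_i)$ vanish outside $\cT_i$. Hence
\begin{equation}\label{eq:agree}
W_1=W_{1,j}\quad\text{outside }\textstyle\bigcup_{i\ge j}\cT_i .
\end{equation}

Let $\ell^{(i)}$ denote the length of the register of gate $i$, and let $\phi^{(j)}$ be the rescaled flag in the hint of gate $j$. Then
\[
W_{1,j}-W_{1,j}^-=-a_j^2\,\ell^{(j)}\,\phi^{(j)}\,\psi(\varrho_j)\prod_i\theta(\varrho_i),
\]
where $i$ runs over the gates whose right operand contains $j$. These are top gates of earlier stages, and gates of the same stage whose level is at least that of $j$, at most two per level. By \eqref{eq:lengths}, $\sum_i1/(a_i\ell^{(i)})\le C/(a_j\ell^{(j)})$. The product rule gives
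\begin{equation}\label{eq:hint}
\|\nabla W_{1,j}-\nabla W_{1,j}^-\|\le Ca_j .
\end{equation}

Next, let $m=m(j)$, and let $W_{m,j}$ be the corresponding truncation of $W_m$. The bounds on values and gradients in Lemma~\ref{lem:gate}(i),(iv) remain valid when terms are replaced by zero, so $W_{m,j}$ also satisfies \eqref{eq:chain}. The difference $W_1-W_{1,j}$ is a translate of $a_j^2(W_m-W_{m,j})(\cdot/a_j)$, multiplied by the factors $\theta(\varrho_i)$ of the earlier top gates. The product of these factors has gradient at most $C/(a_j\ell_I)$. Therefore
\begin{equation}\label{eq:rest}
\|\nabla W_1-\nabla W_{1,j}\|\le Ca_j\big((I+1)^3+N/\ell_I\big)\le Ca_j(I+1)^3 .
\end{equation}

Finally, the unit vectors within distance $1/2$ of a given point lie in a cap $\{u:\langle u,e\rangle\ge\sqrt3/2\}$ with $\|e\|=1$. In dimension $d_j$, the cap $\{\langle u,e\rangle\ge t\}$ has normalized measure at most $e^{-d_jt^2/2}$ \cite[Lemma~2.2]{ball}. This gives (P5).

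\subsection{Scaling}

Let $\kappa\ge\kappa_0:=4L_0C_0$, and let $N=2^I$ be the largest power of two with $N\le\kappa/(2L_0C_0)$. Set
\[
F(w)=\frac L{L_0}a^2\,W_1(w/a),\qquad R=\frac L{L_0}\,q,\qquad a^2=\frac{L_0\Delta}{LC_0N},
\]
and rescale $W_{1,j}$, $W_{1,j}^-$ and $\cT_j$ in the same way. Then $F$ is $L$-smooth and $F(0)-F^*\le\Delta$. By \eqref{eq:PL}, $F-F^*\le(L_0C_0N/L)\|\nabla F\|^2\le\|\nabla F\|^2/(2\mu)$.

Gradients are multiplied by $La/L_0\le C\sqrt{\mu\Delta}$, and $I+1\le C\log\kappa$. So \eqref{eq:chain} completes (P1), \eqref{eq:gap} gives (P2), \eqref{eq:agree} gives (P3), and \eqref{eq:hint} and \eqref{eq:rest} give (P4). Each stage has fewer than $3N$ keys, and $N\ge c\kappa$ of them lie in the level-$0$ register.

\subsection{Bounded Condition Number}

Let $2\le\kappa<\kappa_0$. We use one key per stage, on the unit sphere of $\R^d$, so that $J=M$. Put $a_j=\xi^{j-1}$, $p_0=0$, $p_j=p_{j-1}+a_ju_j$ and $\cT_j=\{\|x-p_j\|\le a_j/2\}$, and let
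\[
W(x)=\frac{\|x\|^2}2-\sum_{j=1}^Ja_j\langle u_j,x-p_{j-1}\rangle\,\theta\Big(\frac{\xi\|x-p_{j-1}\|}{a_j}\Big).
\]
The $j$th term of the sum has gradient at most $Ca_j$ and Hessian at most $C\xi$. It is affine on a neighborhood of $\cT_j$. For $j\ge2$, its support lies in $\cT_{j-1}$, and $\cT_j\subset\cT_{j-1}$. Hence at each point at most one term has nonzero Hessian. We fix $\xi\le1/32$ so small that the eigenvalues of $\nabla^2W$ lie in $[3/4,5/4]$.

On $\cT_J$ we have $\nabla W=x-p_J$, so $p_J$ is the minimizer. Thus $W-\min W\ge3a_J^2/32$ outside $\cT_J$, and $W(0)-\min W\le\frac58\|p_J\|^2\le1$. Define the two truncations by keeping the first $j$ and the first $j-1$ terms of the sum.

Set $F(w)=\frac45\Delta\,W(w\sqrt{L/\Delta})$ and $R(w)=\frac25L\|w\|^2$, and rescale the other objects likewise. Then $F$ is $L$-smooth and $(3L/5)$-strongly convex, with $3L/5\ge\mu$. Since $L\le\kappa_0\mu$, properties (P1)--(P4) follow from the facts just listed, and (P5) follows from the cap bound. This proves Proposition~\ref{prop:family}. \hfill$\Box$

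\section{Proof of Lemma~\ref{lem:oracle}}\label{app:oracle}

Take the family of Proposition~\ref{prop:family} with $M$ stages, and assume $d\ge C\log\kappa\,\log(\kappa M)$. Draw the keys independently and uniformly. Since $R$ is known, we may assume that the strategy observes $\sqrt{s_t}\nabla F(w_t)+Z_t$.

\subsection{Phases}

Let $\tau_j=c_1d_j/(\mu\Delta_{m(j)})$. By (P4), we can fix a universal $c_1\in(0,1]$ such that
\begin{equation}\label{eq:tau}
\tau_j\|\nabla F_j-\nabla F_j^-\|^2\le d_j/8\quad\text{everywhere}.
\end{equation}
Divide the rounds into consecutive \emph{phases} $1,2,\dots,J$. Phase $j$ ends with the first round at which the sum of the $s_t$ over the phase exceeds $\tau_j$. We call that round \emph{closing}, and the earlier rounds of the phase \emph{ordinary}. The type of a round is known before its signal is received.

Let $\mathcal O$ be the event that phase $J$ has not ended by round $T$. On $\mathcal O$, we regard the output $w_{T+1}$ as the closing query of the phase then in progress. Let $\cG$ be the event that, for every $j$, the closing query of phase $j$, if there is one, lies outside $\bigcup_{i\ge j}\cT_i$. We will show that
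\begin{equation}\label{eq:G}
\Pr(\cG)\ge0.9 .
\end{equation}
On $\cG\cap\mathcal O$ the output lies outside $\cT_J$. So \eqref{eq:G} and (P2) imply
\begin{equation}\label{eq:main}
\E[F(w_{T+1})-F^*]\ge c\,\Delta_M\,(\Pr(\mathcal O)-0.1).
\end{equation}

\subsection{Proof of \eqref{eq:G}}

We compare the true experiment with two others. Under $\mathsf Q$, every round of phase $j$ is answered using $\nabla F_j$. Under $\mathsf Q'$, the closing round of phase $j$ is answered using $\nabla F_j$, and the ordinary rounds using $\nabla F$. Rounds after phase $J$ use $\nabla F$ in both. For $i\ge j$, let
\[
X_{ji}=\frac1{\tau_j}\sum_{t\text{ ordinary in phase }j}s_t\,\mathbf 1\{w_t\in\cT_i\}+\mathbf 1\{\text{the closing query of phase }j\text{ lies in }\cT_i\}.
\]
Thus $0\le X_{ji}\le2$, and $X_{ji}=0$ if phase $j$ is never reached.

Under $\mathsf Q$, all choices up to and including the closing query of phase $j$ are functions of the coins, the noises and $u_1,\dots,u_j$. For $i>j$, property (P5) therefore gives $\E_{\mathsf Q}X_{ji}\le2e^{-3d_i/8}$.

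For $i=j$, stop the experiment just before the closing query of phase $j$ is answered. Let $\mathsf Q_j$ be the law obtained from $\mathsf Q$ by answering the ordinary rounds of phase $j$ using $\nabla F_j^-$. Under $\mathsf Q_j$ the choices do not depend on $u_j$, so $\E_{\mathsf Q_j}X_{jj}^2\le2\E_{\mathsf Q_j}X_{jj}\le4e^{-3d_j/8}$.

Put $\mathbf m_t=\sqrt{s_t}(\nabla F_j-\nabla F_j^-)(w_t)$ in the ordinary rounds of phase $j$, and $\mathbf m_t=0$ otherwise. The likelihood ratio $\mathcal L=d\mathsf Q/d\mathsf Q_j$ of the stopped experiment satisfies, under $\mathsf Q_j$,
\[
\mathcal L^2=\exp\Big(\sum_t\big(2\langle\mathbf m_t,Z_t\rangle-2\|\mathbf m_t\|^2\big)\Big)\exp\Big(\sum_t\|\mathbf m_t\|^2\Big).
\]
The first factor has mean one, and the second is at most $e^{d_j/8}$ by \eqref{eq:tau}. The Cauchy--Schwarz inequality gives $\E_{\mathsf Q}X_{jj}\le2e^{-d_j/8}$. With $d_*=\min_jd_j$, we conclude that
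\[
\sum_{j\le i}\E_{\mathsf Q}X_{ji}\le\eta:=2J^2e^{-d_*/8}.
\]

In particular, $\mathsf Q(\cG)\ge1-\eta$. The laws $\mathsf Q$ and $\mathsf Q'$ differ only in the ordinary rounds. The chain rule for relative entropy, together with (P3) and (P4), gives
\[
\mathrm{KL}(\mathsf Q\,\|\,\mathsf Q')=\frac12\E_{\mathsf Q}\sum_j\sum_{t\text{ ordinary in phase }j}s_t\|(\nabla F-\nabla F_j)(w_t)\|^2\le C\kappa d\,\eta .
\]
We have $J\le C\kappa M$ and $d\le Cd_*\log\kappa$. If the constant in the hypothesis on $d$ is large enough, then $d_*$ is an arbitrarily large multiple of $\log(\kappa M)$. Pinsker's inequality then gives $\mathsf Q'(\cG)\ge1-\eta-\sqrt{C\kappa d\eta}\ge0.9$.

Finally, run $\mathsf Q'$ and the true experiment with the same keys, coins and noises. By (P3), they coincide until the first closing query that violates $\cG$. So $\cG$ has the same probability in both, which proves \eqref{eq:G}.

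\subsection{Counting the Phases}

Let $\hat s_t=2\mu s_t/d$. Suppose that the phase of a key in stage $m$ with $d_j\ge d/2$ ends by round $T$. The sum of $\hat s_t$ over that phase then exceeds $c_1/\Delta_m$. Since $c_1\le1$, the sum of $\min\{\hat s_t,1/\Delta_m\}$ over the phase is at least $c_1/\Delta_m$. Hence, if all phases of stage $m$ end by round $T$,
\begin{equation}\label{eq:cost}
\sum_{t\text{ in stage }m}\min\{\hat s_t,1/\Delta_m\}\ge c_2\kappa/\Delta_m
\end{equation}
for a universal $c_2\in(0,1]$.

For part (a), take $M=1$, and build the family with $\Delta$ replaced by $\Delta'=\min\{\Delta,c_2\kappa d/(4\mu S_0)\}$. By \eqref{eq:cost}, completing the stage requires $\sum_ts_t\ge2S_0$. Thus $\Pr(\mathcal O)\ge1/2$, and \eqref{eq:main} gives an expected gap of at least $c\Delta'$.

For part (b), let $\omega_0=2/(c_2\xi^2)$, and let $\tilde b_t$ be given by \eqref{eq:C} with $\omega=\omega_0$. Choose $M$ so that $\Delta_{M+1}<\tilde b_{T+1}\le\Delta_M$. Since $\tilde b_{T+1}\ge\Delta e^{-\omega_0T/\kappa}$, we have $M\le CT$, so the hypothesis on $d$ is met. As $\hat s_t\le1/v_t$,
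\[
\frac1{\tilde b_{t+1}}\ge\frac1{\tilde b_t}+\frac{\omega_0}{2\kappa}\min\Big\{\frac1{\tilde b_t},\hat s_t\Big\}.
\]
Suppose that $\tilde b_t\le\Delta_m$ when stage $m$ begins, as is true for $m=1$. If the stage ends by round $T$, then \eqref{eq:cost} shows that, just after it,
\[
\frac1{\tilde b_t}\ge\frac{1+\omega_0c_2/2}{\Delta_m}\ge\frac1{\Delta_{m+1}} .
\]
Completing all $M$ stages would therefore force $\tilde b_{T+1}\le\Delta_{M+1}$, which is false. So $\Pr(\mathcal O)=1$, and \eqref{eq:main} gives an expected gap of at least $c\Delta_M\ge c\,\cC_{\omega_0}$.

In both parts the bound holds on average over the keys, and hence for some member of the family. \hfill$\Box$

\end{document}
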